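\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\spr}{\mathfrak{s}(\mathfrak{pr})}
\newcommand{\ZZ}{\mathcal{Z}_0}
\newcommand{\V}{\mathbf{V}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}

\title[Short proofs of two inequalities]{Short proofs of two inequalities of Raghavan and Shelah}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E17, 03E05}
\keywords{asymptotic density, cardinal invariants, dominating number, splitting number}

\begin{document}

\begin{abstract}
We give short, elementary proofs of two theorems of Raghavan and Shelah.
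In Section~\ref{sec:cov} we obtain $\cov^*(\ZZ)\le\dd$, where $\ZZ$ is the ideal of sets of asymptotic density $0$, by applying the pigeonhole principle to residue classes.
In Section~\ref{sec:sb} we obtain $\sss_\kappa\le\bb_\kappa$ for every regular uncountable $\kappa$, by comparing the inverses of the functions in an unbounded family.
In both cases the witnessing family is given by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many sparse sets of natural numbers are needed if every infinite set is to have infinite intersection with one of them?
When sparse means of density $0$, the answer is one of the invariants of analytic P-ideals studied by Hern\'andez-Hern\'andez and Hru\v{s}\'ak~\cite{HH}.

\begin{Def}
Let $\ZZ=\{Z\subset\omega:\lim_{n\to\infty}|Z\cap n|/n=0\}$, and put
\begin{align*}
\cov^*(\ZZ)&=\min\{|\mathcal F|:\mathcal F\subset\ZZ\ \wedge\ \forall A\in[\omega]^\omega\ \exists Z\in\mathcal F\ [\,|A\cap Z|=\omega\,]\},\\
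\non^*(\ZZ)&=\min\{|\mathcal F|:\mathcal F\subset[\omega]^\omega\ \wedge\ \forall Z\in\ZZ\ \exists A\in\mathcal F\ [\,|A\cap Z|<\omega\,]\}.
\end{align*}
For $h,f\in\omega^\omega$, write $h\le^* f$ if $h(k)\le f(k)$ for all but finitely many $k$.
As usual, $\dd$ is the least size of a cofinal subset of $\langle\omega^\omega,\le^*\rangle$ and $\bb$ is the least size of an unbounded one.
\end{Def}

It was asked in \cite{HH} whether $\cov^*(\ZZ)\le\dd$.
The question has a counterpart in forcing.
A forcing \emph{diagonalizes} an ideal if it adds an infinite subset of $\omega$ that is almost disjoint from each ground model member of the ideal.
Laflamme~\cite{La} showed that for an $F_\sigma$ ideal this can be done without adding unbounded reals, and one would like to know whether the same is true of $\ZZ$.
Raghavan and Shelah settled both matters with the first main theorem of \cite{RS}.

\begin{Theorem}[Raghavan and Shelah]\label{thm:one}
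$\cov^*(\ZZ)\le\dd$.
\end{Theorem}

Their sets are indexed by two interval partitions and a countable ordinal.
The construction uses a binary tree of subsets of each interval and a recursion of length $\omega_1$.
Raghavan~\cite{Ra} later sharpened the bound to $\max\{\bb,\spr\}$, where $\spr$ is a variant of the splitting number, by combining such trees with certain strong colorings.
An upper bound of another kind, the covering number of the $\sigma$-ideal generated by the closed null sets, appears in \cite{CGMY}.

The proof in Section~\ref{sec:cov} needs no trees, colorings or transfinite recursion.
We list all residue classes, of all moduli, in one sequence, and form a set that follows the $n$th class along the $n$th of a sequence of long intervals.
This set has density $0$ because the moduli tend to infinity.
It meets a given infinite set $A$ infinitely often, once the intervals are long enough, because infinitely many classes contain infinitely many points of $A$.

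Residue classes are implicit in \cite{RS}, where the trees come from repeatedly separating even and odd positions.
Our use of long intervals is that of the standard proof of $\sss\le\dd$ (see \cite{Bl}), and our list of classes is an arithmetic form of the ``typewriter sequence'' of measure theory.
The simplification comes from running through \emph{all} classes in a fixed order, so that nothing has to guess which classes $A$ prefers.

The second main theorem of \cite{RS} concerns uncountable cardinals.

\begin{Def}
Let $\kappa>\omega$ be regular.
A family $F\subset\kappa^\kappa$ is \emph{unbounded} if for each $h\in\kappa^\kappa$ there is $g\in F$ such that $h(\beta)\le g(\beta)$ for $\kappa$ many $\beta$.
The least size of such a family is $\bb_\kappa$.
A set $S\subset\kappa$ \emph{splits} $A$ if $|A\cap S|=|A\setminus S|=\kappa$.
The least size of a family of subsets of $\kappa$ that contains, for each $A\in[\kappa]^\kappa$, a set splitting $A$ is $\sss_\kappa$.
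\end{Def}

Shelah~\cite{Sh} proved that $\bb<\sss$ is consistent, so the next result has no analogue at $\omega$.

\begin{Theorem}[Raghavan and Shelah]\label{thm:two}
If $\kappa$ is regular and uncountable, then $\sss_\kappa\le\bb_\kappa$.
\end{Theorem}

In \cite{RS} an unsplit set is used to order the functions in an elementary submodel.
The least function above the constants then yields a pseudo-intersection of the clubs of the model, and this in turn yields a bound for its functions.
In Section~\ref{sec:sb} we write down a splitting family directly, with no submodels, reduced powers or clubs.
The contradiction we reach, an infinite descending sequence of ordinals, is the one that produces the least function in \cite{RS}.
The closest earlier arguments are those for the dual inequalities by Raghavan and Shelah~\cite{RS2} and by Fischer and Soukup~\cite{FS}, which are related to an argument of Cummings and Shelah~\cite{CS}.
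They consider the ordinals $\sup(E_n\cap(\alpha+1))$ for a decreasing sequence of clubs $E_n$.
Our proof is a streamlined form of that descent, with inverses of functions in place of clubs.

Neither proof below relies on any result from the papers just cited.

\section{Bounding $\cov^*(\ZZ)$}\label{sec:cov}

This section contains the proof of Theorem~\ref{thm:one}.
Let $\langle P_n:n\in\omega\rangle$ list without repetition all the residue classes
\[
\{x\in\omega:x\equiv r \pmod m\}\qquad(0\le r<m<\omega),
\]
and let $m_n$ be the modulus of $P_n$.
Each modulus occurs only finitely often, so $m_n\to\infty$.

\begin{Def}\label{def:Z}
Given $f\in\omega^\omega$, let $i_0=0$ and $i_{n+1}=i_n+f(i_n)+m_n$.
Put
\[
I_n=[\,i_n,\ i_n+f(i_n)\,)\qquad\text{and}\qquad Z_f=\bigcup_{n\in\omega}(P_n\cap I_n).
\]
\end{Def}

Thus $i_n\ge n$, the intervals $I_n$ are pairwise disjoint, and $I_n$ is followed by a gap of length $m_n$.

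\begin{Lemma}\label{lem:zero}
$Z_f\in\ZZ$ for every $f\in\omega^\omega$.
\end{Lemma}

\begin{proof}
If $x<y$ are in $Z_f$ and $x\in I_n$, then $y-x\ge m_n$, because either both points lie in $P_n$ or the gap after $I_n$ separates them.
Since $m_n\to\infty$, for each $m\ge1$ all sufficiently large members of $Z_f$ are at least $m$ apart.
So the upper density of $Z_f$ is at most $1/m$ for every $m\geq 1$.
\end{proof}

\begin{Lemma}\label{lem:hit}
For each $A\in[\omega]^\omega$ there is $h\in\omega^\omega$ such that $A\cap Z_f$ is infinite whenever $h\le^* f$.
\end{Lemma}

\begin{proof}
Let $G=\{n:A\cap P_n\text{ is infinite}\}$.
By the pigeonhole principle, for every $m\ge1$ some class modulo $m$ has its index in $G$.
So $G$ is infinite.
Choose $h(k)$ so large that $[k,k+h(k))$ meets $A\cap P_n$ for each of the finitely many $n\in G$ with $n\le k$.

Suppose $h\le^* f$.
For all large $n\in G$ we have $n\le i_n$ and $h(i_n)\le f(i_n)$, and therefore $I_n$ meets $A\cap P_n$.
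As the $I_n$ are disjoint, $A\cap Z_f$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $D\subset\omega^\omega$ be cofinal with $|D|=\dd$.
By Lemma~\ref{lem:zero}, $\{Z_f:f\in D\}\subset\ZZ$.
By Lemma~\ref{lem:hit}, every $A\in[\omega]^\omega$ has infinite intersection with some member of this family.
\end{proof}

The proof gives a little more than was asked: in each witness $Z_f$ the distances between consecutive elements tend to infinity.
It also gives the known dual inequality and the known consequence for forcing (see \cite{RS,Ra}).

\begin{Cor}
$\bb\le\non^*(\ZZ)$.
Moreover, if a forcing over $\V$ diagonalizes $\ZZ$, then it adds a function dominated by no member of $\V\cap\omega^\omega$.
\end{Cor}

\begin{proof}
Given fewer than $\bb$ infinite sets, let $f$ dominate the functions assigned to them by Lemma~\ref{lem:hit}.
Then $Z_f$ meets each of these sets infinitely often.
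For the second statement, apply Lemma~\ref{lem:hit} in the extension to the diagonalizing set, and note that $Z_f\in\V\cap\ZZ$ whenever $f\in\V$.
\end{proof}

We close the section with a supplement that is not needed for Theorem~\ref{thm:one}: the same list of classes also shortens the proof of Raghavan's sharper bound.
The cardinal $\spr$ is the least size of a family $C\subset\omega^\omega$ such that, for each $K\in[\omega]^\omega$, some $c\in C$ takes every value infinitely often on $K$.
The idea of pairing such a family with an unbounded one is from \cite{Ra}.

\begin{Prop}[Raghavan]\label{prop:spr}
$\cov^*(\ZZ)\le\max\{\bb,\spr\}$.
\end{Prop}

\begin{proof}
Let $C$ witness $\spr$, and let $B$ be an unbounded family of $\bb$ increasing functions.
Put $J_k=[k^2,(k+1)^2)$.
For $c\in C$ and $f\in B$ let
\[
Z_{c,f}=\bigcup\{P_{c(k)}\cap J_k: k\le f(c(k))\}.
\]
On the indices $k$ occurring in this union, $c$ is finite-to-one, and $Z_{c,f}$ occupies a proportion at most $1/m_{c(k)}+1/|J_k|$ of $J_k$.
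Hence $|Z_{c,f}\cap J_k|/|J_k|\to0$.
Since $|J_k|=o(k^2)$, it follows that $Z_{c,f}\in\ZZ$.

Let $A\in[\omega]^\omega$.
Passing to an infinite subset by a diagonal argument, we may assume that for each $m\ge 1$, $A$ is almost contained in one class modulo $m$.
Then $G=\{n:A\setminus P_n\text{ is finite}\}$ is infinite.
Take $c\in C$ that assumes every value infinitely often on $\{k:A\cap J_k\neq\emptyset\}$.
For each $n\in G$ we can then pick $k_n$ with $c(k_n)=n$ and $\emptyset\ne A\cap J_{k_n}\subset P_n$.
Let $n(j)=\min(G\setminus j)$, and take $f\in B$ such that $k_{n(j)}\le f(j)$ for infinitely many $j$.
As $f$ is increasing, $k_n\le f(n)$ for infinitely many $n\in G$.
For these $n$ we have $A\cap J_{k_n}\subset Z_{c,f}$, and the $k_n$ are distinct.
So $A\cap Z_{c,f}$ is infinite.
\end{proof}

\section{Splitting and bounding at regular uncountable cardinals}\label{sec:sb}

We turn to Theorem~\ref{thm:two}.
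Fix a regular $\kappa>\omega$ and an unbounded family $F\subset\kappa^\kappa$ of size $\bb_\kappa$.
Increasing its members if necessary, we may assume that $f(\beta)\ge\beta$ for all $f\in F$ and $\beta<\kappa$.

\begin{Def}
For $f,g\in F$ and $\alpha<\kappa$, put
\[
f^-(\alpha)=\min\{\beta<\kappa:\alpha\le f(\beta)\}\qquad\text{and}\qquad
S_{f,g}=\{\alpha<\kappa:g^-(\alpha)<f^-(\alpha)\}.
\]
\end{Def}

\begin{Lemma}\label{lem:down}
For each $A\in[\kappa]^\kappa$ and $f\in F$ there is $g\in F$ with $|A\cap S_{f,g}|=\kappa$.
\end{Lemma}

\begin{proof}
For each $\beta<\kappa$, use regularity to choose $h(\beta)\in A$ above $\sup_{\gamma\le\beta}f(\gamma)$.
Since $F$ is unbounded, there is $g\in F$ such that $h(\beta)\le g(\beta)$ for $\kappa$ many $\beta$.
For each such $\beta$,
\[
g^-(h(\beta))\le\beta<f^-(h(\beta)),
\]
so $h(\beta)\in A\cap S_{f,g}$.
These points are cofinal in $\kappa$ because $h(\beta)>\beta$.
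\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
As $F$ is infinite, there are at most $\bb_\kappa$ sets $S_{f,g}$.
Suppose that none of them splits some $A\in[\kappa]^\kappa$.
By Lemma~\ref{lem:down}, choose $f_0,f_1,\ldots\in F$ with $|A\cap S_{f_n,f_{n+1}}|=\kappa$ for all $n\in\omega$.
Since $A$ is not split, each set $A\setminus S_{f_n,f_{n+1}}$ has size less than $\kappa$.
Since $\kappa$ is regular and uncountable, some $\alpha\in A$ belongs to every $S_{f_n,f_{n+1}}$.
But then
\[
f_0^-(\alpha)>f_1^-(\alpha)>f_2^-(\alpha)>\cdots
\]
is an infinite descending sequence of ordinals.
\end{proof}

Lemma~\ref{lem:down} holds at $\omega$ as well.
The uncountability of $\kappa$ is needed only to find the single point $\alpha$.

\section{Questions}\label{sec:q}

The proof of Lemma~\ref{lem:hit} needs $I_n$ to be long for infinitely many $n$ in a set $G$ that depends on $A$.
An unbounded family supplies infinitely many long intervals, but gives no control over their indices.
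So our argument does not answer the following question from \cite{RS}.

\begin{Question}
Can $\dd$ be replaced by $\bb$ in Theorem~\ref{thm:one}?
\end{Question}

Raghavan~\cite{Ra} left open whether $\spr$ can differ from $\sss$.
If it cannot, then Proposition~\ref{prop:spr} answers the following weaker question positively.

\begin{Question}
Is $\cov^*(\ZZ)\le\max\{\bb,\sss\}$?
\end{Question}

\end{document}
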